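\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sreg}{\mathbf{S}}
\newcommand{\amax}{\bar\alpha}

\begin{document}

\title{The Generalized Degrees of Freedom of Arbitrary MIMO Interference Networks with Delayed CSIT:\\ An Exponential Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized degrees of freedom (GDoF) region of the $K$-user MIMO interference channel with delayed channel state information at the transmitters (CSIT) is bounded for every $K$, every antenna configuration and every choice of link strengths, with no restriction to linear codes. The bounds use the region $\Sreg_\Delta$ that power control and time sharing would achieve if each receiver could discard its $\Delta$ strongest interferers for free. For single-antenna nodes, the GDoF region exceeds $\Sreg_\Delta$ by at most $(1+o(1))/\ln\Delta$ per user, in units of the strongest link, and it contains $\Sreg_\Delta/(\ln\Delta+3)$. Both leading constants are optimal. Consequently, delayed CSIT improves on treating interference as noise (TIN) at most exponentially. In a partially connected network whose conflict graph has fractional chromatic number $\chi_f$, the symmetric DoF lies between $1/\chi_f$ and $(1+o(1))/\ln\chi_f$, and both extremes are approached. A second outer bound permits full transmitter cooperation and extends the Maddah-Ali--Tse broadcast bound, asymptotically, to arbitrary topologies and link strengths. Random networks of mean degree $\bar\Delta$ are thereby shown to have $(1+o(1))/\ln\bar\Delta$ DoF per user, with or without cooperation. It is also shown that TIN is asymptotically GDoF-optimal in networks made of large classes of statistically identical users.
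\end{abstract}

\section{INTRODUCTION}

\IEEEPARstart{A}{n} interference network consists of $K$ transmitter/receiver pairs that share a wireless medium, each link having its own strength. A basic question is how much of its interference-free rate each user can keep in a large network, and how the answer depends on the CSIT. Consider single-antenna networks whose links are either absent or of equal strength. With perfect CSIT, every user keeps half a degree of freedom (DoF), whatever the topology \cite{CJ,NGJV}. Scheduling needs no CSIT, but gives only $1/\chi_f$, where $\chi_f$ is the fractional chromatic number of the conflict graph. What else can be done without CSIT is the subject of topological interference management \cite{TIM,NA,YG}. This paper locates delayed CSIT between these two extremes.

Maddah-Ali and Tse \cite{MAT} showed that the $K$-user broadcast channel (BC) with $K$ transmit antennas and delayed CSIT has sum-DoF $K/(1+\frac12+\dots+\frac1K)$. The DoF region of the two-user MIMO interference channel (IC) was found in \cite{VV}. Schemes for the fully connected $K$-user IC were given in \cite{MJS,AGK,KC}, and sum-DoF growing as $\sqrt K$ were obtained in \cite{CSG}. For linear codes, \cite{LAS} gave outer bounds for the two-user X channel and the three-user IC that exploit the separation of the transmitters.

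Links of unequal strength are captured by the GDoF metric \cite{ETW}. Under delayed CSIT it was studied for the two-user BC in \cite{CEJ}. Mohanty and Varanasi \cite{MV} determined the GDoF region of the MIMO Z-IC and asked how unequal link strengths affect other networks. Further two-user results appear in \cite{MV2,ZZX}. For many users, the only outer bound we know of that reflects the delay lets the transmitters of a fully connected sub-network cooperate and then applies \cite{MAT}. This gives only a constant when there is no large fully connected sub-network. It therefore leaves open whether delayed CSIT, like perfect CSIT, can sustain a constant DoF per user in large sparse networks.

Our main contributions are two outer bounds that hold for all networks and all codes. The first concerns the whole GDoF region. It says that, up to an additive gap of order $1/\ln\Delta$ per user, delayed CSIT is worth no more than the free removal of $\Delta$ interferers at each receiver. A complementary scheme removes $\Delta$ interferers at the cost of a factor of order $\ln\Delta$ in time. Together they determine the symmetric GDoF of every single-antenna network up to a square. They also settle the question above: the symmetric DoF of a family of topologies stay bounded away from zero if and only if $\chi_f$ stays bounded. The second outer bound allows the transmitters to share all messages, and it is asymptotically tight for random networks.

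The proofs draw on several earlier ideas. For linear codes, it was observed in \cite{LAS} that a received equation can be redundant only if the receiver already knows each transmitted signal separately. Lemma~\ref{lem:reveal} is a version of this fact for arbitrary codes and signal levels. Its proof uses a pairwise collision estimate, as in the aligned images method \cite{DJ} and the energy method for projections \cite{Kaufman}. Lemma~\ref{lem:power} is a pointwise analogue of the principal partition of a polymatroid \cite{Fuj}. The second outer bound starts from the genie of \cite{MAT}. In both converses the genie is drawn at random, and we differentiate with respect to its density as in percolation theory \cite{Russo}. The achievability scheme iterates the differencing step that Kang and Choi \cite{KC} added to ergodic alignment \cite{NGJV}, with a phase structure modeled on \cite{MAT}.

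Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. The outer bounds are proved in Sections~\ref{sec:outer} and~\ref{sec:coop}, and the inner bound in Section~\ref{sec:inner}. Section~\ref{sec:disc} derives the corollaries and examines tightness, and Section~\ref{sec:concl} concludes.

We write $\log$ for the base-2 logarithm, $\Ent$ for entropy, $h$ for differential entropy, $[K]=\{1,\dots,K\}$, $(x)^+=\max(x,0)$ and $L_n=\sum_{i=1}^n1/i$. For a set $A$, $W_A=(W_k)_{k\in A}$. A \emph{$p$-random subset} contains each element independently with probability $p$. For such a subset $A$ and any set function $g$,
\begin{equation}\label{eq:russo}
\frac{d}{dp}\,\E\, g(A)=\sum_k\E\big[g(A\cup k)-g(A\setminus k)\big].
\end{equation}

\section{THE CHANNEL MODEL}\label{sec:model}

Transmitter $k$ has $M_k$ antennas and a message $W_k$ for receiver $k$, which has $N_k$ antennas. The messages are independent and uniform. At time $t$, receiver $j$ observes
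\[
Y_j(t)=\sum_{k=1}^K\sqrt{\rho^{\alpha_{jk}}}\,H_{jk}(t)X_k(t)+Z_j(t).
\]
The exponents $\alpha_{jk}\ge0$ are arbitrary, with $\alpha_{jj}>0$. A link with exponent $0$ is at the noise level and may be regarded as absent; the proofs apply either way. All entries of all $H_{jk}(t)$ and $Z_j(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$. Let $H_j(t)=(H_{jk}(t))_k$, and let $\HH$ denote all channel matrices in a block of length $n$.

The receivers know $\HH$. Under delayed CSIT, $X_k(t)$ is an arbitrary function of $W_k$ and of all channel matrices up to time $t-1$, subject to $\frac1n\sum_t\E\|X_k(t)\|^2\le1$. Achievable rates $R_j(\rho)$ are defined as usual, with $n\to\infty$. The GDoF region $\mathbf D$ is the closure of the set of tuples $d_j=\lim_{\rho\to\infty}R_j(\rho)/\log\rho$. Let $d_\Sigma$ be the sum-GDoF, and let $d_{\rm sym}$ be the largest $d$ with $(d,\dots,d)\in\mathbf D$. If each $X_k(t)$ may depend on all the messages, the network becomes a MIMO BC, whose sum-GDoF we denote by $d_\Sigma^{\rm co}$. We put
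\[
\amax=\max_{j,k}\alpha_{jk},\qquad \nu_j=\min(M_j,N_j),\qquad \nu=\max_j\nu_j,\qquad N=\max_jN_j .
\]

A network is \emph{topological} if all nodes have one antenna, $\alpha_{jj}=1$ and $\alpha_{jk}\in\{0,1\}$. Its conflict graph joins $j\ne k$ when $\alpha_{jk}=1$ or $\alpha_{kj}=1$. The fractional chromatic number of this graph is $\chi_f$.

\section{MAIN RESULTS}\label{sec:main}

Fix an integer $\Delta\ge0$, and let transmitter $k$ use power $\rho^{-r_k}$, where $r_k\ge0$. Let $\iota_j(r)$ be the $(\Delta+1)$-th largest of the numbers $(\alpha_{jk}-r_k)^+$, $k\ne j$, or $0$ if there are fewer than $\Delta+1$ of them. If receiver $j$ could discard its $\Delta$ strongest interferers, it would obtain
\[
s_j(r)=\nu_j\big(\alpha_{jj}-r_j-\iota_j(r)\big)^+ .
\]
Let $\Sreg_\Delta$ be the closed convex hull of all tuples $d$ with $0\le d\le s(r)$ for some $r$. The region $\Sreg_0$ is achieved without CSIT by TIN with power control and time sharing \cite{TIN}. For $x\ge e^{12}$, define
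\[
\varepsilon(x)=\frac1{\ln x-3\ln\ln x-4}.
\]

\begin{thm}\label{thm:main}
For every network with delayed CSIT, the following hold.

(a) If $\Delta\ge e^{12}\nu$ and $d\in\mathbf D$, then there is $s\in\Sreg_\Delta$ such that
\[
d_j\le s_j+\amax N_j\,\varepsilon(\Delta/\nu)\qquad\text{for all }j .
\]

(b) For every $\Delta\ge0$, we have $\Sreg_\Delta/(2+L_{\nu\Delta})\subseteq\mathbf D$.
\end{thm}
\begin{IEEEproof}
Part (a) is proved in Section~\ref{sec:outer} and part (b) in Section~\ref{sec:inner}.
\end{IEEEproof}

The gap in (a) does not depend on $K$. With cooperation, the benchmark is single-stream TIN in which a user may be served from any transmitter:
\begin{equation}\label{eq:tau}
\tau=\max\ \sum_{j\in J}\Big(\alpha_{jk_j}-r_j-\max_{i\in J\setminus j}(\alpha_{jk_i}-r_i)^+\Big)^+ .
\end{equation}
The outer maximum is over $J\subseteq[K]$, $k_j\in[K]$ and $r_j\ge0$, and an empty maximum is $0$.

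\begin{thm}\label{thm:coop}
For every network with delayed CSIT and every real $\Delta\ge e$,
\[
d_\Sigma^{\rm co}\le N\Delta\,\tau+\amax\Big(\frac1{\ln\Delta}+\frac1{\ln^2\Delta}\Big)\sum_{j=1}^KN_j .
\]
In particular, if $N=\amax=1$, then $d_\Sigma^{\rm co}\le(1+o(1))K/\ln(K/\tau)$ as $K/\tau\to\infty$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:coop}. For the last claim, take $\Delta=(K/\tau)/\ln^2(K/\tau)$.
\end{IEEEproof}

The following corollaries are proved in Section~\ref{sec:disc}. Let $\sigma_\Delta$ be the largest $x$ with $(x,\dots,x)\in\Sreg_\Delta$.

\begin{cor}[Exponential law]\label{cor:exp}
In every single-antenna network with $\amax=1$,
\begin{equation}\label{eq:explaw}
d_{\rm sym}^5\,e^{-1/d_{\rm sym}-16}\le\sigma_0\le d_{\rm sym}.
\end{equation}
Moreover, with $\xi=\min_{\Delta\ge0}\max\{\ln(\Delta+3),1/\sigma_\Delta\}$,
\begin{equation}\label{eq:square}
\xi/31\le1/d_{\rm sym}\le3\xi^2 .
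\end{equation}
In a topological network with $\chi_f\ge3$,
\begin{equation}\label{eq:chi}
\ln\chi_f-5\ln\ln\chi_f-16\le1/d_{\rm sym}\le\chi_f .
\end{equation}
\end{cor}

\begin{cor}[Random networks]\label{cor:random}
In a topological network, let each cross link be present independently with probability $\bar\Delta/K$, where $\bar\Delta\le K$ and $\bar\Delta\to\infty$ arbitrarily slowly with $K$. With probability tending to one, both $d_\Sigma$ and $d_\Sigma^{\rm co}$ equal $(1+o(1))K/\ln\bar\Delta$.
\end{cor}

\begin{cor}[Large classes]\label{cor:class}
Let the users form classes of $Q$ users each. Suppose that $M_j$, $N_j$ and $\alpha_{jj}$ depend only on the class of $j$, and that $\alpha_{jk}$, $j\ne k$, depends only on the classes of $j$ and $k$. For every $d\in\mathbf D$ there is a time-shared TIN scheme, using one power level per class at any time, whose per-user GDoF in each class is at least the class average of $d$ minus $(1+o(1))\amax N/\ln Q$. Here $Q\to\infty$ with $N$ fixed.
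\end{cor}

\section{PROOF OF OUTER BOUND}\label{sec:outer}

We first assign an effective power to each transmitter in each slot. We then give receiver $j$ the messages of all interferers outside a $p$-random set. For a suitable $p$, the receiver can decode very little of the remaining interference. This forces most of its rate to come from signal levels occupied by at most $\Delta$ interferers.

\subsection{Preliminaries}

Put $b_{jk}=\lceil\frac12\alpha_{jk}\log\rho\rceil$ and $B=\max b_{jk}$, so that $2B/\log\rho\to\amax$. The terms $O(\cdot)$ and $o(\cdot)$ refer to $\rho\to\infty$. They may depend on the network and on $\Delta$, but not on $n$ or the code.

Split each input into its integer and fractional parts, separately in each real coordinate. By the power constraint, the integer parts of all inputs have total entropy $O(n)$. The outputs are determined by the integer parts, $\HH$, and the outputs that the fractional parts alone would produce. The fractional parts are functions of the same variables as the inputs. So we may assume that every real coordinate of every $X_k(t)$ lies in $[0,1)$, with Fano's inequality in the form
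\begin{equation}\label{eq:fano}
nR_j\le I(W_j;Y_j^n|\HH)+O(n).
\end{equation}
This reduction is valid with or without cooperation.

For an integer $a\ge0$, let $[x]_a=\lfloor2^ax\rfloor$ in each real coordinate. These are the top $a$ bits of $x$, and $[x]_0=0$. A \emph{profile} is a sequence $a\in\{0,\dots,B\}^n$, and $[X^n]_a=([X(t)]_{a(t)})_t$. Note that $[X_k(t)]_{(b_{jk}-m)^+}$ confines $\sqrt{\rho^{\alpha_{jk}}}X_k(t)$ to a cube of side at most $2^m$.

The next three lemmas are proved in the appendices. In the first two, the time index is omitted and $X=(X_1,\dots,X_K)$.

\begin{lem}\label{lem:resid}
Let $C$ determine $H_j$ and integers $m\ge0$ and $\lambda$. Suppose that, given $C$, each $\sqrt{\rho^{\alpha_{jk}}}X_k$ lies in a known cube, of side $2^m$ for $k\ne j$ and of side $2^\lambda$ for $k=j$. Then
\[
h(Y_j|C)\le2N_j\E\, m+2\nu_j\E(\lambda-m)^++O(1).
\]
\end{lem}

\begin{lem}\label{lem:reveal}
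Let $(X,C)$ be independent of $(H_j,Z_j)$. There is a function $m\in\{0,\dots,B\}$ of $(X,C)$ such that, with $U=\big(m,([X_k]_{(b_{jk}-m)^+})_k\big)$,
\[
I(X;Y_j|C,H_j)\ge2N_j\E\, m-O(\log B),\qquad \Ent(U|Y_j,C,H_j)\le O(\log B).
\]
\end{lem}

Thus the output fills all levels below $m$, and above level $m$ it reveals each input separately.

\begin{lem}\label{lem:power}
Let $X^n$ be the inputs of one transmitter, let $C$ be any random variable, and let $\theta>0$. There is a profile $\ell$, a function of $(X^n,C)$, such that
\begin{equation}\label{eq:pow1}
\Ent(\ell,[X^n]_\ell\,|\,C)\le\theta nB+n\log(B+1),
\end{equation}
and such that every random profile $a$, however it is correlated with $(X^n,C)$, satisfies
\begin{equation}\label{eq:pow2}
\theta\sum_t\E\big(a(t)-\ell(t)\big)^+\le\Ent(a,[X^n]_a\,|\,C)+n\log(B+1).
\end{equation}
\end{lem}

The top $\ell(t)$ bits carry almost no information, whereas every further bit is costly to learn. So $\ell(t)$ acts as a power back-off.

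\subsection{Effective powers}

Let $y=\ln(\Delta/\nu)\ge12$ and $\theta=2/y^2$. Apply Lemma~\ref{lem:power} to each $X_k^n$ with $C=\HH$. This gives profiles $\ell_k$, each a function of $(W_k,\HH)$. Put $\lambda_{jk}(t)=b_{jk}-\ell_k(t)$. Let $\kappa_j(t)$ be the $(\Delta+1)$-th largest of the numbers $\lambda_{jk}(t)^+$, $k\ne j$, or $0$ if there are fewer than $\Delta+1$ of them. Define
\[
s_j^*=\frac{2\nu_j}{n\log\rho}\sum_t\E\big(\lambda_{jj}(t)-\kappa_j(t)\big)^+ .
\]
Up to $O(1/\log\rho)$, the tuple $s^*$ is an average of the tuples $s(r)$ with $r_k=2\ell_k(t)/\log\rho$. It is therefore within $o(1)$ of the compact set $\Sreg_\Delta$. It remains to bound $R_j/\log\rho-s_j^*$ for a fixed $j$.

\subsection{Three inequalities for a fixed set of interferers}

For $A\subseteq[K]\setminus j$, let
\[
f(A)=I(W_A;Y_j^n|W_{A^c},\HH),
\]
where $A^c$ contains $j$. Let $C_t$ consist of $Y_j^{t-1}$, $W_{A^c}$ and all of $\HH$ except $H_j(t)$. Because the CSIT is delayed, $(X(t),C_t)$ is independent of $(H_j(t),Z_j(t))$. By the chain rule, $f(A)=\sum_tI(X(t);Y_j(t)|C_t,H_j(t))$.

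Apply Lemma~\ref{lem:reveal} in each slot to obtain levels $m(t)$, which depend on $A$. For $k\in A$, put $a_k(t)=(b_{jk}-m(t))^+$ and $U_k=(m^n,[X_k^n]_{a_k})$. Then
\begin{align}
f(A)&\ge2N_j\sum_t\E\, m(t)-nO(\log B),\label{eq:full}\\
\Ent(U_k|Y_j^n,W_{A^c},\HH)&\le nO(\log B).\label{eq:dec}
\end{align}
The quantity $u(A)=\sum_{k\in A}\Ent(U_k|\HH)$ measures the interference that receiver $j$ decodes. We relate it to three other quantities.

First, for $k\in A$,
\begin{align*}
f(A)-f(A\setminus k)&=I(W_k;Y_j^n|W_{A^c},\HH)\\
&\overset{(a)}{\ge}I(W_k;U_k|W_{A^c},\HH)-nO(\log B)\\
&\overset{(b)}{\ge}I(W_k;U_k|\HH)-nO(\log B)\\
&\overset{(c)}{\ge}\Ent(U_k|\HH)-nO(\log B).
\end{align*}
Here $(a)$ follows from \eqref{eq:dec}, and $(b)$ holds because $W_k$ is independent of $(W_{A^c},\HH)$. Step $(c)$ holds because $U_k$ is determined by $(W_k,\HH,m^n)$ and $\Ent(m^n)\le n\log(B+1)$; this is where the separation of the transmitters is used. Summing over $k$ gives
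\begin{equation}\label{eq:I}
u(A)\le\sum_{k\in A}\big(f(A)-f(A\setminus k)\big)+nO(\log B).
\end{equation}

Second, since $\ell_k(t)\ge0$, we have $(a_k(t)-\ell_k(t))^+=(\lambda_{jk}(t)-m(t))^+$. So \eqref{eq:pow2} gives
\begin{equation}\label{eq:II}
\theta\sum_{k\in A}\sum_t\E\big(\lambda_{jk}(t)-m(t)\big)^+\le u(A)+nO(\log B).
\end{equation}

Third, let $V$ consist of $\HH$ and the messages outside $A\cup j$. Let $G$ consist of $m^n$, $(U_k)_{k\in A}$, $\ell_j$ and $[X_j^n]_{\ell_j}$. By \eqref{eq:pow1}, $\Ent(G|\HH)\le u(A)+\theta nB+nO(\log B)$. By \eqref{eq:fano} and the independence of the messages,
\begin{align*}
nR_j&\le I(W_j,W_A;Y_j^n|V)-f(A)+O(n)\\
&\le\Ent(G|\HH)+\sum_th(Y_j(t)|G,V)-f(A)+O(n).
\end{align*}
Lemma~\ref{lem:resid} applies to $h(Y_j(t)|G,V)$ with $m=m(t)$ and $\lambda=\lambda_{jj}(t)$. The resulting terms $2N_j\E\, m(t)$ cancel against \eqref{eq:full}, and we obtain
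\begin{equation}\label{eq:III}
nR_j\le u(A)+\theta nB+2\nu_j\sum_t\E\big(\lambda_{jj}(t)-m(t)\big)^++nO(\log B).
\end{equation}

\subsection{A random set of interferers}

Now let $A$ be a $p$-random subset of $[K]\setminus j$, independent of everything else, and let $F(p)=\E f(A)$. By \eqref{eq:russo} and \eqref{eq:I},
\[
\E\,u(A)\le pF'(p)+nO(\log B).
\]
We have $F\ge0$, and Lemma~\ref{lem:resid} with $m=\lambda=B$ gives $F(1)\le2N_jnB+O(n)$. Let $p_0=y^3\nu/\Delta$ and $z=\ln(1/p_0)=y-3\ln y>4$. Since $\int_{p_0}^1pF'(p)\,dp/p\le F(1)$, some $p\in[p_0,1]$ satisfies
\begin{equation}\label{eq:goodp}
\E\,u(A)\le2N_jnB/z+nO(\log B).
\end{equation}
Fix this $p$. In \eqref{eq:III}, we use
\[
(\lambda_{jj}-m)^+\le(\lambda_{jj}-\kappa_j)^++(\kappa_j-m)^+ .
\]
If $\kappa_j(t)>0$, there are $\Delta+1$ interferers with $\lambda_{jk}(t)\ge\kappa_j(t)$. They are determined by the messages and $\HH$, and so are independent of $A$. By Chebyshev's inequality, at least $p\Delta/2$ of them lie in $A$, except with probability at most $4/(p\Delta)$. Since $\kappa_j(t)\le B$, it follows that
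\begin{equation}\label{eq:floor}
\E\big(\kappa_j(t)-m(t)\big)^+\le\frac2{p\Delta}\,\E\sum_{k\in A}\big(\lambda_{jk}(t)-m(t)\big)^++\frac{4B}{p\Delta}.
\end{equation}
Average \eqref{eq:II} and \eqref{eq:III} over $A$, and use \eqref{eq:floor}. This yields
\[
nR_j\le s_j^*\,n\log\rho+\Big(1+\frac{4\nu_j}{\theta p\Delta}\Big)\E\,u(A)+\theta nB+\frac{8\nu_jnB}{p\Delta}+nO(\log B).
\]
Finally, substitute \eqref{eq:goodp}, $\theta=2/y^2$ and $\nu_j/(p\Delta)\le y^{-3}$:
\[
\frac{R_j}{\log\rho}\le s_j^*+\amax N_j\Big(\frac{1+2/y}{z}+\frac1{y^2}+\frac4{y^3}\Big)+o(1).
\]
The expression in parentheses is at most $1/z+4/(yz)\le1/(z-4)=\varepsilon(\Delta/\nu)$. Letting $\rho\to\infty$ proves Theorem~\ref{thm:main}(a).

\section{PROOF OF OUTER BOUND WITH COOPERATION}\label{sec:coop}

The inputs are no longer independent, so we sample receivers instead of transmitters. Effective powers are now measured relative to what a set of receivers knows.

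\subsection{Effective powers relative to a set of receivers}

For $J\subseteq[K]$, let $C_J(t)=(W_J,Y_J^t,\HH)$ and $\theta_{|J|}=B^{-1/(|J|+2)}$. Apply Lemma~\ref{lem:power} to the single input $X_k(t)$, with $C=C_J(t)$ and $\theta=\theta_{|J|}$. Call the result $\ell_k(J,t)$, and define
\[
\lambda_j(J,t)=\max_k\big(b_{jk}-\ell_k(J,t)\big)^+,\qquad
x_j(J)=\frac2{n\log\rho}\sum_t\E\,\lambda_j(J,t).
\]
Then $0\le x_j(J)\le\amax+o(1)$.

These levels are nearly monotone in $J$. Let $i\notin J$, and apply \eqref{eq:pow2} for the set $J\cup i$ with $a=\ell_k(J,t)$. Since $C_{J\cup i}(t)$ determines $C_J(t)$, \eqref{eq:pow1} gives
\[
\theta_{|J|+1}\,\E\big(\ell_k(J,t)-\ell_k(J\cup i,t)\big)^+\le\theta_{|J|}B+2\log(B+1).
\]
Hence
\begin{equation}\label{eq:mono}
\E\big(\lambda_j(J\cup i,t)-\lambda_j(J,t)\big)^+=o(B).
\end{equation}

\subsection{A differential inequality}

Let $W=W_{[K]}$, and let $g(J)=I(W;Y_J^n|W_J,\HH)/(n\log\rho)$. We claim that
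\begin{align}
g(J)&\ge\sum_{j\in J}N_jx_j(J)-o(1),\label{eq:glow}\\
g(J\cup j)-g(J)&\le N_jx_j(J)-R_j/\log\rho+o(1)\qquad(j\notin J).\label{eq:gup}
\end{align}

For \eqref{eq:glow}, the chain rule and the fact that conditioning reduces entropy give
\[
I(W;Y_J^n|W_J,\HH)\ge\sum_t\sum_{j\in J}I\big(X(t);Y_j(t)\,\big|\,W_J,Y_J^{t-1},Y_{J\setminus j}(t),\HH\big).
\]
Lemma~\ref{lem:reveal} applies to each term, with $C$ equal to the conditioning variables other than $H_j(t)$. So the term is at least $2N_j\E\, m-O(\log B)$, and $\Ent(U|C_J(t))\le O(\log B)$. By \eqref{eq:pow2} with $a=(b_{jk}-m)^+$, we have $\E(b_{jk}-m-\ell_k(J,t))^+=o(B)$ for each $k$. Thus $\E\,\lambda_j(J,t)\le\E\, m+o(B)$, which proves \eqref{eq:glow}.

For \eqref{eq:gup}, expand $I(W;Y_{J\cup j}^n|W_J,\HH)$ in two ways. By \eqref{eq:fano}, it is at least $nR_j+g(J\cup j)\,n\log\rho-O(n)$. It is also at most
\[
g(J)\,n\log\rho+\sum_th(Y_j(t)|C_J(t)).
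\]
By \eqref{eq:pow1}, revealing $\ell_k(J,t)$ and $[X_k(t)]_{\ell_k(J,t)}$ for all $k$ costs $o(B)$ bits given $C_J(t)$. Lemma~\ref{lem:resid} with $m=\lambda=\lambda_j(J,t)$ then gives $h(Y_j(t)|C_J(t))\le2N_j\E\,\lambda_j(J,t)+o(B)$. This proves \eqref{eq:gup}.

Let $J$ be a $p$-random subset of $[K]$, with $p\in[1/\Delta,1]$. Put
\[
\phi(p)=\E\, g(J)/p,\qquad x_j^-(p)=\E\, x_j(J\setminus j),\qquad x_j^+(p)=\E\, x_j(J\cup j).
\]
By \eqref{eq:glow}, $\phi\ge\sum_jN_jx_j^+-o(1)$. By \eqref{eq:russo} and \eqref{eq:gup}, $\phi+p\phi'\le\sum_j(N_jx_j^--R_j/\log\rho)+o(1)$. Therefore, uniformly in $p$,
\begin{equation}\label{eq:diff}
\sum_j\frac{R_j}{\log\rho}\le\sum_jN_j(x_j^--x_j^+)-p\phi'+o(1).
\end{equation}
Also, $0\le\phi\le\amax\sum_jN_j+o(1)$ by Lemma~\ref{lem:resid}.

\subsection{Extracting a TIN configuration}

We bound the first term on the right of \eqref{eq:diff} by building a configuration for \eqref{eq:tau}. Draw $J$, a uniform time $t$, and a realization of the messages, channels and noise. Let $J'$ be a $\gamma$-random subset of $J$, where $\gamma=1/\ln\Delta$. Serve each $j\in J'$ from a transmitter $k_j$ that maximizes $b_{jk}-\ell_k(J\setminus j,t)$, with back-off $r_j=2\ell_{k_j}(J\setminus j,t)/\log\rho$.

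Measure levels in units of $2/\log\rho$, and omit $t$. Up to $O(1)$, the signal for $j$ reaches receiver $j$ at a level whose positive part is $\lambda_j(J\setminus j)$. The signal for $i$ reaches it at level at most $\lambda_j(J\setminus i)$. So the term of user $j$ in \eqref{eq:tau} is at least
\[
\lambda_j(J\setminus j)-\lambda_j(J)-\sum_{i\in J'\setminus j}\big(\lambda_j(J\setminus i)-\lambda_j(J)\big)^+-O(1).
\]
By \eqref{eq:mono}, dropping the positive parts changes the expectation by $o(B)$. Each user lies in $J'$ with probability $p\gamma$. So, by \eqref{eq:russo}, the expected GDoF of user $j$ in this configuration is at least
\[
p\gamma\big(x_j^--x_j^++p\gamma\,(x_j^+)'\big)-o(1).
\]
These expected GDoF are nonnegative and have sum at most $\tau$. Hence
\[
\sum_jN_j(x_j^--x_j^+)\le\frac{N\tau}{p\gamma}-p\gamma\sum_jN_j(x_j^+)'+o(1).
\]
Insert this in \eqref{eq:diff}, and integrate against $dp/p$ over $[1/\Delta,1]$. The derivative terms integrate to boundary values, so
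\[
\ln\Delta\sum_j\frac{R_j}{\log\rho}\le\frac{N\tau\Delta}{\gamma}+(1+\gamma)\,\amax\sum_jN_j+o(1).
\]
Dividing by $\ln\Delta$ proves Theorem~\ref{thm:coop}.

\section{GENERAL ACHIEVABILITY SCHEME}\label{sec:inner}

By time sharing, it suffices to achieve $s(r)/(2+L_{\nu\Delta})$ for a fixed $r$. Write $\iota_j=\iota_j(r)$ and $\mu=1+\nu\Delta$. Transmitter $k$ uses $\nu_k$ of its antennas. Let $A_j$ consist of $j$ and the at most $\Delta$ interferers with $\alpha_{jk}-r_k>\iota_j$, so that $\sum_{k\in A_j}\nu_k\le\mu N_j$. For an array of matrices $\Gamma=(\Gamma_{jk})$ and an input tuple $v=(v_k)$, put
\[
(\Gamma v)_j=\sum_{k\in A_j}\sqrt{\rho^{\alpha_{jk}}}\,\Gamma_{jk}v_k .
\]

\emph{Summary of the scheme:}
Let $H(t)$ be the array of all channel matrices at time $t$. Let $\hat H(t)$ be $H(t)$ with each real coordinate rounded to the nearest multiple of $\rho^{-\amax/2}$. A \emph{request of order $m$} is a pair $(v,\mathcal G)$, where $\mathcal G$ is a multiset of $m$ rounded arrays. It is served once each receiver $j$ can estimate $(\Gamma v)_j$, for all $\Gamma\in\mathcal G$, with mean-square error $O(\rho^{\iota_j})$. Phase $m$ exchanges $m+1$ requests of order $m$ for $m$ requests of order $m+1$. Requests of order $\mu$ are served directly.

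\emph{Encoding and transmission strategy:}
A frame carries $n$ independent data tuples $x(i)$, with independent components $x_k(i)\sim\mathcal{CN}(0,4^{-\mu}\nu^{-1}\rho^{-r_k}\mathbf I)$.

In phase $0$, the tuple $x(i)$ is sent in slot $i$. This creates the request $(x(i),\{\hat H^-(i)\})$, where $\hat H^-$ is $\hat H$ with every direct matrix $\hat H_{jj}$ negated. The arrays $\hat H^-$ and $\hat H$ have the same law.

In phase $m=1,\dots,\mu-1$, the input $v$ of each order-$m$ request is sent once, in its own slot $t$. Afterwards, form as many disjoint groups of $m+1$ requests as possible with the following property. For some arrays $\Gamma_0,\dots,\Gamma_m$, the $i$-th request of the group has multiset $\{\Gamma_l:l\ne i\}$ and was sent in a slot with $\hat H(t)=\Gamma_i$. Ungrouped requests are dropped. A group with inputs $v^{(0)},\dots,v^{(m)}$ creates the $m$ requests
\[
\big(v^{(i)}-v^{(0)},\{\Gamma_0,\dots,\Gamma_m\}\big),\qquad i=1,\dots,m .
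\]

In the last phase, the input of each order-$\mu$ request is sent $\mu$ times.

By induction there are at most $n/m$ requests of order $m$, so a frame of $n(2+L_{\mu-1})+O(1)$ slots suffices. The grouping depends only on past channels, and each transmitter computes its own component of each difference. Every input is a signed sum of at most $2^{\mu-1}$ data tuples, so the power constraint holds.

Only $o(n)$ requests are dropped, in probability, as $n\to\infty$ with $\rho$ fixed. To see this, let $q_m$ be the law of the multiset of $m$ independent rounded arrays. We show by induction that each multiset $\mathcal G$ occurs in $(n/m)(q_m(\mathcal G)+o(1))$ requests of order $m$. For $m=1$ this is the law of large numbers. Let $\mathcal G'$ have size $m+1$ and contain $\Gamma$ with multiplicity $w$. The number of requests with multiset $\mathcal G'-\Gamma$ that are sent when $\hat H(t)=\Gamma$ is
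\[
\frac nm\big(q_m(\mathcal G'-\Gamma)\,q_1(\Gamma)+o(1)\big)=\frac{wn}{m(m+1)}\big(q_{m+1}(\mathcal G')+o(1)\big).
\]
So $\mathcal G'$ gives rise to $\frac n{m(m+1)}(q_{m+1}(\mathcal G')+o(1))$ groups, each creating $m$ requests. This is the induction step. Summing over finite sets of multisets of $q_{m+1}$-probability close to one shows that all but $o(n)$ requests are grouped.

\emph{Decoding:}
Fix a large constant $c$. A slot is \emph{bad} if $\|H(t)\|>c$, or if it lies in phase $0$ and some $H_{jj}(t)$ has least singular value below $1/c$. If $v$ is sent in a slot that is not bad, then $Y_j(t)$ equals $(\hat H(t)v)_j$ plus an error of mean square $O(\rho^{\iota_j})$, given $\HH$. This error consists of the noise, the rounding error and the signals from outside $A_j$.

Decoding runs backwards. In the last phase, receiver $j$ has $\mu N_j$ equations, with i.i.d.\ Gaussian coefficients, in the at most $\mu N_j$ entries of the vectors $\sqrt{\rho^{\alpha_{jk}}}v_k$, $k\in A_j$. Call such a block of $\mu$ slots bad if one of these coefficient matrices has least singular value below $1/c$. Otherwise each receiver solves its system, which serves the request. A group of phase $m$ is then served through the identity
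\[
\Gamma_lv^{(i)}=\Gamma_lv^{(l)}+\Gamma_l\big(v^{(i)}-v^{(0)}\big)-\Gamma_l\big(v^{(l)}-v^{(0)}\big).
\]
The first term on the right was received in phase $m$, and the other two come from the requests of order $m+1$. Finally,
\[
(\hat H(i)x(i))_j-(\hat H^-(i)x(i))_j=2\sqrt{\rho^{\alpha_{jj}}}\,\hat H_{jj}(i)x_j(i),
\]
so receiver $j$ estimates $x_j(i)$ with mean-square error $O(\rho^{\iota_j-\alpha_{jj}})$.

A bad slot, a bad block or a dropped request spoils at most $\mu!$ data tuples. For an unspoiled tuple, every array used above is a rounded channel from a slot that is not bad, up to signs, so the error bounds hold. The probability that a slot or block is bad does not depend on $\rho$ and vanishes as $c\to\infty$. The expected fraction of spoiled tuples is thus at most $\eta(c)+o(1)$, where $\eta(c)\to0$.

Since the data are independent and Gaussian, the mutual information between $(x_j(i))_{i\le n}$ and the outputs of receiver $j$, given $\HH$, is at least
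\[
n\big(1-\eta(c)-o(1)\big)\big(s_j(r)\log\rho-O(1)\big)^+ .
\]
Successive frames form a memoryless interference channel. Random coding with single-user decoding achieves these rates simultaneously \cite{EK}. Letting $n$, then $\rho$, and then $c$ tend to infinity proves Theorem~\ref{thm:main}(b).

\section{DISCUSSION OF RESULTS}\label{sec:disc}

\subsection{Delayed CSIT vs scheduling}

We prove Corollary~\ref{cor:exp}. Given $r$, keep each transmitter on independently with probability $1/(\Delta+1)$. User $j$ is on, and all its interferers above level $\iota_j(r)$ are off, with probability at least $1/(e(\Delta+1))$. Hence $\sigma_0\ge\sigma_\Delta/(e(\Delta+1))$.

For $c\ge1$, let $\Delta(c)=\lceil c^3e^{c+14}\rceil$. Since $c+3\ln c+14\le15c$ and $3\ln15<9$, we have $\varepsilon(\Delta(c))\le1/(c+1)$. Take $c=1/d_{\rm sym}$. Theorem~\ref{thm:main}(a) gives
\[
\sigma_{\Delta(c)}\ge\frac1c-\frac1{c+1}\ge\frac1{2c^2}.
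\]
Therefore $\sigma_0\ge c^{-5}e^{-c-16}$, which proves \eqref{eq:explaw}.

Likewise, $\sigma_{\Delta(2c)}\ge1/(2c)$ and $\ln(\Delta(2c)+3)\le31c$, so $\xi\le31c$. The other half of \eqref{eq:square} follows from Theorem~\ref{thm:main}(b) and $2+L_\Delta\le3\ln(\Delta+3)$.

In a topological network, $s(r)$ is the integral over $y\in(0,1)$ of the indicator vectors of the sets
\begin{equation}\label{eq:level}
\{j:\ \iota_j(r)\le y<1-r_j\}.
\end{equation}
Each member of such a set hears at most $\Delta$ other members. For $\Delta=0$ these sets are independent in the conflict graph, and every independent set arises in this way. So $\sigma_0=1/\chi_f$, and \eqref{eq:chi} follows from \eqref{eq:explaw}.

\subsection{Random networks and transmitter cooperation}

We prove Corollary~\ref{cor:random}. An \emph{induced matching} is a set of links, with distinct transmitters and distinct receivers, such that no other link joins one of these transmitters to one of these receivers. In a topological network, the level sets of a configuration in \eqref{eq:tau}, formed as in \eqref{eq:level}, are induced matchings. So $\tau$ is the largest size of an induced matching.

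The expected number of induced matchings of size $m$ is at most
\[
\frac{(K(\bar\Delta+1))^m}{m!}\Big(1-\frac{\bar\Delta}K\Big)^{m(m-1)} .
\]
For $m=\lceil3K\ln\bar\Delta/\bar\Delta\rceil+1$, this is at most $(e(\bar\Delta+1)/\bar\Delta^2)^m$, which tends to zero. So $\tau\le4K\ln\bar\Delta/\bar\Delta$ with high probability. Theorem~\ref{thm:coop} with $\Delta=\bar\Delta/\ln^3\bar\Delta$ now gives $d_\Sigma^{\rm co}\le(1+o(1))K/\ln\bar\Delta$.

Conversely, by the inequalities of Chebyshev and Markov, all but $o(K)$ receivers hear at most $2\bar\Delta$ interferers, with high probability. Theorem~\ref{thm:main}(b) gives each of these users $1/(2+L_{\lfloor2\bar\Delta\rfloor})$ DoF. Since $d_\Sigma\le d_\Sigma^{\rm co}$, the corollary follows.

In these networks the per-user DoF is thus $O(\ln\bar\Delta/\bar\Delta)$ with scheduling, asymptotically $1/\ln\bar\Delta$ with delayed CSIT, and at least $1/2$ with perfect CSIT. When $\bar\Delta$ grows slowly, almost all neighborhoods in the network are trees. The logarithmic loss therefore does not come from dense sub-networks.

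\subsection{Asymptotic optimality of treating interference as noise}

We prove Corollary~\ref{cor:class}. Let $\Delta=\lfloor Q/\ln^2Q\rfloor$. Given $r$, let $r'$ assign to every user the $(\Delta+2)$-th smallest back-off in its class. Under $r$, each receiver has, in each class, at least $\Delta+1$ interferers that are at least as strong as under $r'$. So $\iota_j(r)$ is at least the level of the strongest interferer under $r'$. Moreover, all but $\Delta+1$ users of each class have $r_j\ge r_j'$. Hence each class average of $s(r)$ exceeds the TIN GDoF under $r'$ by at most $\amax N(\Delta+1)/Q$. Time sharing and Theorem~\ref{thm:main}(a) complete the proof.

TIN can be strictly suboptimal in the two-user Z-IC \cite{MV}. The corollary shows that this loss disappears when each user is replaced by a large class. For another example, take the symmetric single-antenna IC with $\alpha_{jj}=1$ and $\alpha_{jk}=\alpha$. Then
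\[
(1-\alpha)^+\le d_{\rm sym}\le(1-\alpha)^++(1+o(1))\frac{\max(1,\alpha)}{\ln K}.
\]

\subsection{Tightness of the bounds}

In the fully connected topological network, the sets \eqref{eq:level} have at most $\Delta+1$ members, so $\sigma_\Delta\le(\Delta+1)/K$. Theorem~\ref{thm:main}(b) and \cite{MAT} give $1/(2+L_{K-1})\le d_{\rm sym}\le1/L_K$.

Taking $K=\lceil\Delta\ln^2\Delta\rceil$ shows that the gap $\varepsilon(\Delta)$ in Theorem~\ref{thm:main}(a) cannot be reduced by any constant factor. Taking $K=\Delta+1$ shows the same for the factor $2+L_\Delta$ in part (b). Since $\chi_f=K$ and $\tau=1$ here, the left side of \eqref{eq:chi} and Theorem~\ref{thm:coop} are also asymptotically tight.

For the right side of \eqref{eq:chi}, start from any topology and replace each user by $Q$ copies that do not interfere with one another. This leaves $\chi_f$ unchanged, and Corollary~\ref{cor:class} gives $d_{\rm sym}\to1/\chi_f$. In this limit, delayed CSIT gives no gain over scheduling.

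\section{CONCLUSION}\label{sec:concl}

We have bounded the GDoF of MIMO interference networks with delayed CSIT for arbitrary numbers of users, antennas and link strengths. The gain over TIN is at most exponential. The leading constant of this law is attained in fully connected and in random networks, and the gain vanishes in networks made of large classes of users.

The outer bounds are asymptotic and say little about small networks. For a general network, they determine $1/d_{\rm sym}$ only up to the square in \eqref{eq:square}. A characterization within a constant factor remains open, as does an analogue of Theorem~\ref{thm:main}(a) for the whole GDoF region under transmitter cooperation.

\appendices

\section{Proof of Lemma \ref{lem:resid}}

Let $M=\sum_kM_k$, and subtract from $Y_j$ the contribution of the known corners of the cubes. What remains is $H_jv+H_{jj}w+Z_j$, where $\|v\|^2\le2M4^m$ and $\|w\|^2\le2M4^\lambda$. Let $\Pi$ be the projection onto the column space of $H_{jj}$, which has rank at most $\nu_j$. Given $C$, the second-moment matrix of the remainder is dominated, in the positive semi-definite order, by
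\[
c\,(4^m\mathbf I+4^\lambda\Pi),\qquad c=3\big(2M\|H_j\|^2+\E[\|Z_j\|^2|C]\big).
\]
This does not require $Z_j$ to be independent of $C$. The Gaussian maximum-entropy bound gives
\[
h(Y_j|C)\le\E\big[N_j\log(\pi ec)+2N_jm+\nu_j\log(1+4^{\lambda-m})\big].
\]
Since $\E\, c=O(1)$, the lemma follows from Jensen's inequality.

\section{Proof of Lemma \ref{lem:reveal}}

We argue conditionally on $C$ and omit it from the notation. The constants below do not depend on the law of $X$. Let $X'$ be an independent copy of $X$, let $M=\sum_kM_k$, and define
\[
D(x,x')^2=\sum_k\rho^{\alpha_{jk}}\|x_k-x_k'\|^2,\qquad \Psi(x)=\E\big(2+D(x,X')^2\big)^{-N_j}.
\]
Given $X=x$ and $X'=x'$, the vector $Y_j-\sum_k\sqrt{\rho^{\alpha_{jk}}}H_{jk}x_k'$ has law $\mathcal{CN}(0,(1+D^2)\mathbf I)$. For a vector $w$ with this law, $\E\, e^{-\|w\|^2}=(2+D^2)^{-N_j}$. So the output density satisfies $\E[p(Y_j|H_j)\,|\,X=x]=\pi^{-N_j}\Psi(x)$. By Jensen's inequality,
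\begin{equation}\label{eq:energy}
I(X;Y_j|H_j)=-\E\log p(Y_j|H_j)-N_j\log(\pi e)\ge-\E\log\Psi(X)-O(1).
\end{equation}

For $0\le m\le B$, let $T_m(x)=([x_k]_{(b_{jk}-m)^+})_k$, and put
\[
P_m(x)=\Pr\{T_m(X')=T_m(x)\},\qquad \tilde P_m(x)=\Pr\{\|T_m(X')-T_m(x)\|_\infty\le2\},
\]
where the norm is taken over real coordinates. Each value of $T_m$ has at most $5^{2M}$ neighbors in this sense. Hence $\Lambda(x)=\sum_m\tilde P_m(x)/P_m(x)$ satisfies $\E\,\Lambda(X)\le(B+1)5^{2M}$.

Given $x$ and $x'$, let $m$ be the least index with $\|T_m(x')-T_m(x)\|_\infty\le2$. It exists because $T_B=0$. If $m\ge1$, then some coordinate of $T_{m-1}$ differs by at least $3$. This coordinate belongs to a transmitter $k$ with $b_{jk}\ge m$, and $x_k$ and $x_k'$ differ in it by more than $2^{m-b_{jk}}$. Since $\sqrt{\rho^{\alpha_{jk}}}>2^{b_{jk}-1}$, we get $D>2^{m-1}$. In all cases, $(2+D^2)^{-N_j}\le4^{-N_j(m-1)}$.

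Now define $m(x)$ to be the least maximizer of $P_m(x)4^{-N_jm}$. Then
\[
\Psi(x)\le4^{N_j}\sum_m\tilde P_m(x)4^{-N_jm}\le4^{N_j}\Lambda(x)\,P_{m(x)}(x)\,4^{-N_jm(x)} .
\]
Compare the law of $U=(m,T_m(X))$ with the law in which $m$ is uniform and independent of $X$. This gives $\Ent(U)\le-\E\log P_{m(X)}(X)+\log(B+1)$. With \eqref{eq:energy} and Jensen's inequality for $\log\Lambda$, we obtain
\[
I(X;Y_j|H_j)\ge\Ent(U)+2N_j\E\, m-O(\log B),
\]
which contains the first claim.

Lemma~\ref{lem:resid} with $\lambda=m$ gives $I(X;Y_j|U,H_j)\le2N_j\E\, m+O(1)$. Since $U$ is a function of $X$, subtracting gives $I(U;Y_j|H_j)\ge\Ent(U)-O(\log B)$. This is the second claim.

\section{Proof of Lemma \ref{lem:power}}

We again condition on $C$. For a fixed profile $a$, let $P_a(x)=\Pr\{[X^n]_a=[x]_a\}$ and $|a|=\sum_ta(t)$. For any random profile $a$,
\begin{equation}\label{eq:two}
-\E\log P_a(X^n)\le\Ent(a,[X^n]_a)\le-\E\log P_a(X^n)+n\log(B+1).
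\end{equation}
The first inequality holds because the probability of a value of $(a,[X^n]_a)$ is at most the corresponding $P_a$. The second follows by comparison with the law in which $a$ is uniform and independent of $X^n$.

Let $\ell$ be a profile that maximizes $\log P_a(X^n)+\theta|a|$, with ties broken by a fixed rule. Comparison with the zero profile gives $-\log P_\ell(X^n)\le\theta nB$. By \eqref{eq:two}, this proves \eqref{eq:pow1}.

Comparison with the coordinatewise maximum $a\vee\ell$ gives
\[
\theta\sum_t\big(a(t)-\ell(t)\big)^+\le\log P_\ell(X^n)-\log P_{a\vee\ell}(X^n).
\]
By \eqref{eq:two}, the expectation of the right side is at most
\[
\Ent(a\vee\ell,[X^n]_{a\vee\ell})-\Ent(\ell,[X^n]_\ell)+n\log(B+1).
\]
The pair $(a\vee\ell,[X^n]_{a\vee\ell})$ is a function of $(a,[X^n]_a)$ and $(\ell,[X^n]_\ell)$. The difference of the two entropies is therefore at most $\Ent(a,[X^n]_a)$, which proves \eqref{eq:pow2}.

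\begin{thebibliography}{99}
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{TIM} S. A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{NA} N. Naderializadeh and A. S. Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' arXiv:1302.0296.
\bibitem{YG} X. Yi and D. Gesbert, ``Topological interference management with transmitter cooperation,'' arXiv:1412.0823.
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
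\bibitem{VV} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom region and interference alignment for the MIMO interference channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{MJS} H. Maleki, S. A. Jafar, and S. Shamai, ``Retrospective interference alignment over interference networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol. 6, 2012.
\bibitem{AGK} M. J. Abdoli, A. Ghasemi, and A. K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{KC} M. G. Kang and W. Choi, ``Ergodic interference alignment with delayed feedback,'' arXiv:1303.3100.
\bibitem{CSG} D. Castanheira, A. Silva, and A. Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
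\bibitem{LAS} S. Lashgari, A. S. Avestimehr, and C. Suh, ``Linear degrees of freedom of the X-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{CEJ} J. Chen, P. Elia, and S. A. Jafar, ``On the two-user MISO broadcast channel with alternating CSIT: A topological perspective,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{MV} K. Mohanty and M. K. Varanasi, ``The generalized degrees of freedom region of the MIMO Z-interference channel with delayed CSIT,'' arXiv:1605.00693.
\bibitem{MV2} K. Mohanty and M. K. Varanasi, ``On the generalized degrees of freedom of the MIMO interference channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{ZZX} T. Zhang, Y. Zhuang, and Y. Xu, ``The generalized degrees-of-freedom of the asymmetric interference channel with delayed CSIT,'' arXiv:2204.11249.
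\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{Fuj} S. Fujishige, ``Lexicographically optimal base of a polymatroid with respect to a weight vector,'' \emph{Math. Oper. Res.}, vol. 5, 1980.
\bibitem{Russo} L. Russo, ``On the critical percolation probabilities,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 56, 1981.
\bibitem{TIN} C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
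\end{thebibliography}

\end{document}
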